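# The Approximation Threshold of Assortment Optimization under the Generalized Nested Logit Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the generalized nested logit model, a product may belong to several nests. Near-optimal assortments can be computed when the nests overlap in a tree-like way, but this condition already fails when products are grouped by both brand and flavor. We determine the best approximation ratio achievable in polynomial time for every nest design, that is, for every finite rule specifying which types of nests may share a product. If each product belongs to at most $d$ nests, the ratio is exactly $(d-1)^{d-1}/d^d$. If products are nested by $d$ attributes, it is exactly $1/d$, even with equal allocation parameters and any fixed dissimilarity parameter in $[1/2,1)$. These ratios come from solving nested logit subproblems, they persist under a cardinality or knapsack constraint, and improving them by any constant is NP-hard. When each product belongs to at most two nests and the dissimilarity parameters are at most $\gamma$, with $(\sqrt5-1)/2\le\gamma<1$, a different algorithm achieves $\gamma^\gamma/(1+\gamma)^{1+\gamma}$, which is again optimal.

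**Key words:** Generalized nested logit model, assortment optimization, approximation thresholds

## 1. Introduction

A retailer choosing an assortment has to anticipate how customers substitute among products. The nested logit model describes substitution through one partition of the products into nests, and its assortment problem is solvable in polynomial time (Davis et al. 2014). One partition is often too few: a customer whose yogurt is missing may stay with the brand or stay with the flavor. The generalized nested logit model, also known as the cross-nested logit model, accommodates both by letting nests overlap.

Wang et al. (2026) show that overlap makes the assortment problem NP-hard. They give an exact algorithm when a graph on the products has bounded treewidth, and a fully polynomial-time approximation scheme (FPTAS) when a graph on the nests does. Neither condition holds in the yogurt example. If every brand comes in every flavor, both treewidths grow with the numbers of brands and flavors, although each product lies in only two nests. This paper determines how well the problem can be approximated when we restrict only the number and kinds of nests that contain a product. The contributions are as follows.

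**An exact threshold for every nest design:** We associate with each design $\mathcal D$ an explicit *isolation number* $\rho(\mathcal D)$. Theorem 3.5 shows that it is the best ratio achievable in polynomial time unless P = NP. The table summarizes our thresholds. Its first three rows also hold under a cardinality or knapsack constraint, a direction raised by Wang et al. (2026).

| Nest structure | Dissimilarity parameters | Threshold |
|---|---|---|
| Any design $\mathcal D$ | unrestricted | $\rho(\mathcal D)$ |
| At most $d$ nests per product | unrestricted | $(d-1)^{d-1}/d^d$ |
| Nests defined by $d$ attributes | unrestricted, or fixed $\gamma\in[1/2,1)$ | $1/d$ |
| At most two nests per product | fixed $\gamma\in[(\sqrt5-1)/2,\,1)$ | $\gamma^\gamma/(1+\gamma)^{1+\gamma}$ |

**A reduction to the nested logit model:** The algorithm selects some nests, keeps the products that lie in exactly one selected nest, and solves the resulting nested logit problem (Theorem 4.2). With $d$ attributes, it simply tries each attribute in turn.

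**Matching hardness:** Our main technical result is that this simple method cannot be improved (Theorem 5.2 and Lemma 5.3). The hard instances use a common dissimilarity parameter and split each product equally among its nests. Thus, even in the most basic brand-and-flavor model with $\gamma=1/2$, no polynomial-time algorithm guarantees 51% of the optimal revenue unless P = NP.

**The effect of the dissimilarity parameter:** With two nests per product and a fixed $\gamma$, selecting nests adaptively improves on the ratio $1/4$. Theorem 6.2 attains the optimal ratio in the last row of the table.

### 1.1. Literature Review

The nested logit assortment problem can be solved exactly without constraints (Davis et al. 2014) and under a cardinality constraint (Feldman and Topaloglu 2015). It has an FPTAS under a knapsack constraint (Segev 2022). We use these three algorithms as subroutines.

For overlapping nests, the method of Désir et al. (2022) gives an FPTAS when the number of nests is fixed, and Wang et al. (2026) replace the number of nests by a treewidth. Le and Mai (2024) and Pham and Mai (2026) develop integer programming methods, which need not run in polynomial time, for a variant with an outside option in every nest. The latter paper reports that this variant has no constant-factor approximation in general. Constant factors are known for the paired combinatorial logit model, whose nests have two products each (Zhang et al. 2020, Ghuge et al. 2022). We know of no earlier tight ratio for models with large overlapping nests.

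Several of our ideas have precedents. Random isolation is used by Balcan and Blum (2007) for pricing bundles and by Aouad et al. (2018) for ranking-based choice. The closest hardness result is by Lee (2015), who proves a threshold of $1/4$ for graph pricing under the Unique Games Conjecture. From that work we take the idea of giving each vertex many options whose conflicts can be concentrated on a few sacrificed vertices. We also follow it in using geometric revenue scales (Khandekar et al. 2009) and acyclic graphs with small directed cuts (Alon et al. 2007). Our reduction starts from Label Cover instead. It combines a gadget in the style of Feige (1998) with sampling as in the fortification of Moshkovitz (2014). One of our layerings is a multiscale construction in the spirit of Guruswami et al. (2008).

### 1.2. Organization

Section 2 formulates the problem. Section 3 defines nest designs and states the main theorems. Section 4 gives the general algorithm, Section 5 the matching hardness, and Section 6 the adaptive algorithm. Section 7 concludes. Two lemmas are proved in the appendices.

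## 2. Assortment Optimization under the Generalized Nested Logit Model

We use the model of Wang et al. (2026). There are $n$ products, indexed by $N$, and $m$ nests, indexed by $K$. Nest $k$ contains the products $M_k\subseteq N$ and has dissimilarity parameter $\gamma_k\in(0,1]$. Product $i$ has revenue $f_i>0$ and belongs to the nests in a nonempty set $\mathsf{Nest}(i)$.

The preference weight of product $i$ in nest $k$ is $v_{ik}=(\alpha_{ik}w_i)^{1/\gamma_k}$. Here $w_i>0$, and the allocation parameters $\alpha_{ik}$ sum to one over $k$ and are positive exactly when $i\in M_k$. We take the weights $v_{ik}$ as the input, since any positive weights have this form. With $V_k(S)=\sum_{i\in S}v_{ik}$, the expected revenue of an assortment $S\subseteq N$ is
$$
\Pi(S)=\frac{\sum_{k\in K}V_k(S)^{\gamma_k-1}\sum_{i\in S}v_{ik}f_i}{1+\sum_{k\in K}V_k(S)^{\gamma_k}}. \tag{1}
$$
Nests with $V_k(S)=0$ contribute zero. Let $Z^*$ be the maximum of $\Pi$ over the feasible assortments. All assortments are feasible unless we say otherwise.

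For $z\ge0$, define $\psi_k^z(S)=V_k(S)^{\gamma_k-1}\sum_{i\in S}v_{ik}(f_i-z)$. Rearranging (1) gives
$$
\big(\Pi(S)-z\big)\Big(1+\sum_{k\in K}V_k(S)^{\gamma_k}\Big)=\sum_{k\in K}\psi^z_k(S)-z. \tag{2}
$$

An instance is **$\gamma$-uniform** if $\gamma_k=\gamma$ for all $k$ and $\alpha_{ik}=1/|\mathsf{Nest}(i)|$ for all $k\in\mathsf{Nest}(i)$. Given the first condition, the second says that each product has the same weight in all of its nests.

A class of instances has **threshold** $\rho$ if, for every $\epsilon>0$, it admits a deterministic polynomial-time $(\rho-\epsilon)$-approximation, while a $(\rho+\epsilon)$-approximation is NP-hard (the latter is void if $\rho+\epsilon>1$). As is customary, our algorithms evaluate real powers exactly. Our hard instances have rational weights and revenues of polynomial bit length.

## 3. Nest Designs

An analyst usually builds nests from a short rule, such as "one brand nest and one flavor nest per product." The next definition formalizes such rules. It places no limit on the number of nests or on their sizes.

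**Definition 3.1 (Nest Design).** A design $\mathcal D$ consists of a finite set $\Theta$ of *types* and a finite nonempty family of *patterns*, each of which is a nonempty multiset of types. An instance *follows* $\mathcal D$ if its nests come labeled with types so that, for every product, the multiset of types of its nests is contained in some pattern.

Throughout, $d$ is the size of the largest pattern. A *role* $(a,B)$ is a pattern split into one element $a$ and the remaining multiset $B$. For $q\in[0,1]^\Theta$, let
$$
P_{a,B}(q)=q_a\prod_{b\in B}(1-q_b).
$$
If each nest is selected independently with the probability assigned to its type, this is the probability that a product with the given pattern has one specified nest selected and no other. The **isolation number** of the design is
$$
\rho(\mathcal D)=\max_{Q}\ \min_{(a,B)}\ \mathbb E_{q\sim Q}\,P_{a,B}(q)\;=\;\min_{\lambda}\ \max_{q}\ \mathbb E_{(a,B)\sim\lambda}\,P_{a,B}(q). \tag{3}
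$$
Here $Q$ ranges over finitely supported distributions on $[0,1]^\Theta$, and $\lambda$ over distributions on roles. The equality is the minimax theorem, applied to the compact convex hull of the vectors $(P_{a,B}(q))_{(a,B)}$.

For real $x\ge1$, write
$$
\rho_x=\max_{q\in[0,1]}q(1-q)^{x-1}=\frac{(x-1)^{x-1}}{x^x},\qquad \rho_1=1.
$$
Every design satisfies $\rho_d\le\rho(\mathcal D)\le1/d$. The lower bound follows by taking $q\equiv1/d$. For the upper bound, the $d$ ways of splitting a largest pattern correspond to disjoint events. The first two examples attain these extremes.

**Example 3.2 (Bounded Overlap).** There is one type, and the only pattern consists of $d$ copies of it. An instance follows this design exactly when each product is in at most $d$ nests. The isolation number is $\rho_d$, which equals $1$, $1/4$ and $4/27$ for $d=1,2,3$.

**Example 3.3 (Product Differentiation).** The types are $d$ attributes, and the only pattern contains each of them once, as in Bresnahan et al. (1997). Selecting all nests of one uniformly random attribute shows that the isolation number is $1/d$.

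**Example 3.4 (Colored Nests).** There are $c\ge2$ types, and the patterns are the pairs of distinct types. The isolation number is $\lfloor c^2/4\rfloor/(c(c-1))$. Selecting $\lfloor c/2\rfloor$ random types attains this value. For uniform $\lambda$, the objective in (3) is multilinear, so its maximum is at a zero-one vector and has the same value.

Our main results are the following two theorems.

**Theorem 3.5 (Threshold of a Design).** *For every design $\mathcal D$, the instances that follow $\mathcal D$ have threshold $\rho(\mathcal D)$. The threshold is the same under a cardinality constraint or a knapsack constraint.*

**Theorem 3.6 (Fixed Dissimilarity).** *Fix a rational $\gamma\in(0,1)$. The following statements hold both for $\gamma$-uniform instances and for instances with $\gamma_k\le\gamma$ for all $k$.*

*(a) If $\gamma\ge1/2$, product differentiation with $d$ attributes has threshold $1/d$, with or without a cardinality or knapsack constraint.*

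*(b) If $\gamma\ge(\sqrt5-1)/2$, the instances with at most two nests per product have threshold $\rho_{1+\gamma}$.*

*(c) With at most $d$ nests per product, a $(\rho_{1+\gamma(d-1)}+\epsilon)$-approximation is NP-hard for every $\epsilon>0$.*

Sections 4 and 6 prove the algorithmic halves of these theorems. Section 5 proves the hardness halves.

## 4. A Polynomial-Time Algorithm for Every Design

For $A\subseteq K$, let $N_A=\{i:|\mathsf{Nest}(i)\cap A|=1\}$. For $S\subseteq N_A$, define $\Pi_A(S)$ by restricting both sums over nests in (1) to $k\in A$. The nests in $A$ partition $N_A$, so $\Pi_A$ is the revenue function of a nested logit model. The next lemma converts its solutions into solutions of the original problem.

**Lemma 4.1 (Transfer of Revenue).** *Let $S\subseteq N_A$, $z=\Pi_A(S)$ and $S'=\{i\in S:f_i\ge z\}$. Then $\Pi(S')\ge z$.*

*Proof:* Applying (2) to the nested logit model gives $\sum_{k\in A}\psi_k^z(S)=z$. In passing from $S$ to $S'$, the sum $\sum_i v_{ik}(f_i-z)$ becomes nonnegative and does not decrease, while $V_k$ does not increase. Hence $\psi^z_k(S')\ge\max\{0,\psi_k^z(S)\}$ for every $k\in K$. It follows that $\sum_{k\in K}\psi_k^z(S')\ge z$, and (2) gives the result. ∎

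**Theorem 4.2 (Reduction to Nested Logit).** *Suppose that subsets of feasible assortments are feasible. Let $A$ be a random set of nests with $\mathbb P\{\mathsf{Nest}(i)\cap A=\{k\}\}\ge\rho$ for all $i\in N$ and $k\in\mathsf{Nest}(i)$. Compute a $\kappa$-approximate maximizer of $\Pi_A$ over the feasible subsets of $N_A$, and apply Lemma 4.1. The result is feasible and has expected revenue at least $\kappa\rho Z^*$.*

*Proof:* Let $S^*$ be optimal. For $i\in S^*$ and $k\in\mathsf{Nest}(i)$, put
$$
c_{ik}=\frac{V_k(S^*)^{\gamma_k-1}v_{ik}f_i}{1+\sum_{\ell\in K}V_\ell(S^*)^{\gamma_\ell}}.
$$
These numbers sum to $Z^*$. The assortment $S^*\cap N_A$ is feasible. Removing products and nests can only increase the factors $V_k^{\gamma_k-1}$ that remain, and can only decrease the denominator. Therefore
$$
\Pi_A(S^*\cap N_A)\ \ge\ \sum_{i\in S^*}\ \sum_{k\in\mathsf{Nest}(i)}c_{ik}\,\mathbf 1\{\mathsf{Nest}(i)\cap A=\{k\}\}.
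$$
The right side has expectation at least $\rho Z^*$, and Lemma 4.1 completes the proof. ∎

Fix a design and $\epsilon>0$. By continuity, some $Q$ supported on finitely many vectors with dyadic rational entries is within $\epsilon$ of optimal in (3). Draw $q\sim Q$, and select each nest of type $a$ independently with probability $q_a$. Theorem 4.2 then applies with $\rho=\rho(\mathcal D)-\epsilon$.

Only $d$-wise independence is used here. We can therefore generate the selections from a random polynomial of degree less than $d$ over a field whose size is a power of two of order $m$. This leaves $O(m^d)$ possibilities for $A$, and we try them all.

For the nested logit subproblem, we can take $\kappa=1$ without constraints (Davis et al. 2014) and under a cardinality constraint (Feldman and Topaloglu 2015). Under a knapsack constraint, we can take $\kappa=1-\epsilon$ (Segev 2022). This proves the algorithmic parts of Theorems 3.5 and 3.6(a).

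## 5. Matching Hardness for Every Design

It suffices to treat the unconstrained problem. In our instances, each nest can earn its full value through any one of many groups of products. These products also lie in other nests, where their large weights and low revenues destroy the value of those nests. A good assortment concentrates this damage on a few nests. We show that it is NP-hard to tell whether such an assortment exists or whether the damage is essentially random.

### 5.1. Concentrating the Damage Is Hard

Write $[J]=\{1,\dots,J\}$, and write $\mu(g)$ for the mean of a function $g$ under a distribution $\mu$. Averages over finite sets are uniform unless stated otherwise. The following lemma is proved in Appendix A.

**Lemma 5.1 (Concentrated or Uniform).** *For every $\eta\in(0,1)$, there is an integer $J$ for which the following problem is NP-hard. The input consists of finite sets $X$ and $Y$ and, for each $x\in X$ and each option $j\in[J]$, a distribution $\mu_{xj}$ that is uniform over a given list of elements of $Y$. The task is to distinguish two cases.*

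- *Yes: There is a set $Y_0\subseteq Y$ with $|Y_0|\le\eta|Y|$ such that every $x$ has an option $j(x)$ with $\mu_{x,j(x)}$ supported on $Y_0$.*
- *No: Every $g:Y\to[0,1]$, with average $\bar g$ over $Y$, satisfies $\mathbb E_{x}\max_{j}\big(\mu_{xj}(g)-\bar g\big)^+\le\eta$.*

### 5.2. The Reduction

A product damages a nest only if it earns less than the products on which that nest relies. Damage must therefore flow in one direction, and we arrange the nests in layers.

A **layer scheme** for $\mathcal D$ has layers $1,\dots,L$, each with a type, and a rational probability vector $(\omega_1,\dots,\omega_L)$. For each $t$ with $\omega_t>0$, it specifies a rational distribution $\nu_t$ over tuples $\mathbf s$ of layers greater than $t$. The types of $t$ and of the entries of $\mathbf s$ must together form a pattern. The value of the scheme is
$$
\mathrm{val}_\gamma=\max_{q\in[0,1]^L}\ \sum_{t:\,\omega_t>0}\omega_t\,q_t\Big(\mathbb E_{\mathbf s\sim\nu_t}\prod_{s\in\mathbf s}(1-q_s)\Big)^{\gamma}. \tag{4}
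$$

**Theorem 5.2 (Hardness from a Layer Scheme).** *Fix a layer scheme for $\mathcal D$, a rational $\gamma\in(0,1)$ and $\epsilon\in(0,1)$. On $\gamma$-uniform instances that follow $\mathcal D$, it is NP-hard to distinguish $Z^*\ge1-2\epsilon$ from $Z^*\le\mathrm{val}_\gamma+3\epsilon$.*

*Proof:* Choose $\eta\le\epsilon$ with $(d\eta)^\gamma\le\epsilon$, and take an instance from Lemma 5.1. Choose a constant integer $C$ with $dLJC^{\gamma-1}\le\epsilon$.

**Nests.** Layer $t$ consists of the nests $K_t=X\times Y\times[C^{L-t}]$. They have the type of layer $t$ and dissimilarity parameter $\gamma$.

**Products.** For each $t$ with $\omega_t>0$, each nest $k=(x,y,c)\in K_t$ and each option $j$, consider the following experiment. Draw $\mathbf s\sim\nu_t$. Independently for each entry $s$ of $\mathbf s$, draw a nest of $K_s$ whose $Y$-coordinate has distribution $\mu_{xj}$ and whose other coordinates are uniform.

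Create one product $i$ for each outcome of positive probability, and let $p_i$ be that probability. The product belongs to its *home* $k$ and to the drawn nests, which we call its *hosts*. Its *index* is $e=(t-1)J+j$. Its weight in each of its nests and its revenue are
$$
v_{i}=p_iH^{-e},\qquad f_i=\frac{\omega_t}{|K_t|}\,H^{\gamma e}.
$$
The numbers $n$, $m$ and $1/p$, where $p=\min_ip_i$, are polynomially bounded and do not depend on $H$. We can thus choose a polynomially bounded integer $H$ such that $H^\gamma$ is an integer and
$$
m\,(n/H)^\gamma\le\epsilon,\qquad dn\,(pH)^{\gamma-1}\le\epsilon. \tag{5}
$$
The instance has polynomial size, is $\gamma$-uniform and follows $\mathcal D$. Since $V_k(S)\le n/H$, the denominator of (1) always lies in $[1,1+\epsilon]$.

**The Yes case.** For each nest $(x,y,c)$ with $y\notin Y_0$, offer all products with that home and option $j(x)$. Every host of an offered product has its $Y$-coordinate in $Y_0$, so the nests with $y\notin Y_0$ host no offered product. Such a nest in a layer $t$ with $\omega_t>0$ has total weight $H^{-e}$, where $e$ is the index of its products. It contributes exactly $\omega_t/|K_t|$ to the numerator of (1). Hence $Z^*\ge(1-\eta)/(1+\epsilon)\ge1-2\epsilon$.

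**The No case.** Fix an assortment $S$, and consider only the nests with $V_k(S)>0$ in the sums below. Let $e_k$ be the smallest index of a product in $S\cap M_k$, and let $t_k$ be the home layer of products with that index. Let $P_k$ be the sum of $p_i$ over the products of index $e_k$ in $S\cap M_k$. Finally, let $A\subseteq K$ be the set of all nests that host no offered product. We prove three claims.

**Claim 1:** $\Pi(S)\le\epsilon+\sum_k\omega_{t_k}P_k^\gamma/|K_{t_k}|$.

We bound the numerator of (1). We have $V_k(S)\ge P_kH^{-e_k}\ge pH^{-e_k}$. By the first inequality, the products of index $e_k$ contribute at most $\omega_{t_k}P_k^\gamma/|K_{t_k}|$ in nest $k$. A product of index $e>e_k$ has $f_iv_i\le H^{-(1-\gamma)e}$, so by the second inequality it contributes at most $(pH)^{\gamma-1}$. There are at most $dn$ product-nest pairs, and (5) gives the claim.

**Claim 2:** *The nests outside $A$ contribute at most $\epsilon$ to the sum in Claim 1.*

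If $k\in K_s\setminus A$, then $t_k<s$. Fix an index $e$ with home layer $t$, and a layer $s>t$. The numbers $p_i$ of all products with index $e$ sum to $|K_t|$, and each product has fewer than $d$ hosts. Consequently,
$$
\frac{\omega_t}{|K_t|}\sum_{k\in K_s:\,e_k=e}P_k^\gamma\ \overset{(i)}{\le}\ \frac{\omega_t}{|K_t|}\,|K_s|^{1-\gamma}\big(d|K_t|\big)^\gamma\ \overset{(ii)}{\le}\ \omega_t\,d\,C^{\gamma-1},
$$
where $(i)$ uses concavity and $(ii)$ uses $|K_s|\le|K_t|/C$. Summing over $s$ and $e$ gives at most $dLJC^{\gamma-1}\le\epsilon$.

**Claim 3:** *The nests in $A$ contribute at most $\mathrm{val}_\gamma+\epsilon$ to the sum in Claim 1.*

Put $q_s=|A\cap K_s|/|K_s|$. Among the nests of $K_s$ with $Y$-coordinate $y$, let $g_s(y)$ be the fraction outside $A$. Then $\bar g_s=1-q_s$. In the No case, the function $\Delta_s(x)=\max_j(\mu_{xj}(g_s)-\bar g_s)^+$ has average at most $\eta$.

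Consider $k=(x,y,c)\in A\cap K_t$. All offered products in $M_k$ have home $k$, so $t_k=t$. Let $j$ be the option corresponding to $e_k$. An offered product has all of its hosts outside $A$, and the hosts are drawn independently given $\mathbf s$. Therefore
$$
P_k\le\mathbb E_{\mathbf s\sim\nu_t}\prod_{s\in\mathbf s}\mu_{xj}(g_s)\le\mathbb E_{\mathbf s\sim\nu_t}\prod_{s\in\mathbf s}(1-q_s)+\mathbb E_{\mathbf s\sim\nu_t}\sum_{s\in\mathbf s}\Delta_s(x).
$$
The last step holds because all factors lie in $[0,1]$. We now use $(a+b)^\gamma\le a^\gamma+b^\gamma$. For the second term, we extend the sum to all of $K_t$ and apply Jensen's inequality over $x$. This yields
$$
\frac1{|K_t|}\sum_{k\in A\cap K_t}P_k^\gamma\le q_t\Big(\mathbb E_{\mathbf s\sim\nu_t}\prod_{s\in\mathbf s}(1-q_s)\Big)^\gamma+(d\eta)^\gamma .
$$
Multiplying by $\omega_t$ and summing over $t$ proves the claim.

Together, the claims give $\Pi(S)\le\mathrm{val}_\gamma+3\epsilon$. ∎

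### 5.3. Layer Schemes with Optimal Values

It remains to construct schemes whose ordering gives an algorithm no advantage. This takes some care, since one could sacrifice the high layers in order to protect the low ones. The constructions are in Appendix B.

**Lemma 5.3 (Layer Schemes).** *Let $\gamma\in(0,1)$ and $\epsilon>0$.*

*(a) Every design has a scheme with $\mathrm{val}_\gamma\le\rho(\mathcal D)+(1-\gamma)+\epsilon$.*

*(b) The design of Example 3.2 has a scheme with $\mathrm{val}_\gamma\le\rho_{1+\gamma(d-1)}+\epsilon$.*

*(c) If $\gamma\ge1/2$, the design of Example 3.3 has a scheme with $\mathrm{val}_\gamma\le1/d+\epsilon$.*

Combining Theorem 5.2 with part (a), for a rational $\gamma$ close to one, completes the proof of Theorem 3.5. Part (c) completes Theorem 3.6(a). Part (b) proves Theorem 3.6(c) and, with $d=2$, the hardness in Theorem 3.6(b).

## 6. An Optimal Algorithm for Two Nests per Product

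Assume that each product is in at most two nests and that $\gamma_k\le\gamma$ for all $k$, where $(\sqrt5-1)/2\le\gamma<1$. We show that a nest keeping a fraction $\phi$ of its useful products keeps at least a fraction $\phi^\gamma$ of its value. Independent selection cannot always exploit this concavity, because $\phi$ may be zero or one. We compensate by favoring nests whose products have survived.

Give each nest its own copy of each of its products. The result is a nested logit instance, which we solve. Let $z\ge Z^*$ be its optimal revenue, and let $(S_k)_{k\in K}$ be an optimal solution. By (2), every choice of sets $U_k\subseteq M_k$ satisfies $\sum_k\psi_k^z(U_k)\le z$, with equality for $U_k=S_k$. Thus $S_k$ maximizes $\psi_k^z$, and the values $u_k=\psi^z_k(S_k)\ge0$ sum to $z$.

Write $r_i=f_i-z$ and $K^+=\{k:u_k>0\}$. For $k\in K^+$ and $i\in M_k$, define
$$
\bar r_k=\frac{\sum_{j\in S_k}v_{jk}r_j}{V_k(S_k)},\qquad \tau_k=(1-\gamma_k)\bar r_k,\qquad \theta_k(i)=\frac{v_{ik}(r_i-\tau_k)}{\gamma_k\,\bar r_k\,V_k(S_k)}.
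$$
Let $M_k^+=\{i\in M_k:r_i\ge\tau_k\}$ and $\theta_k(U)=\sum_{i\in U}\theta_k(i)$.

**Lemma 6.1 (Concave Loss).** *For $k\in K^+$, we have $\theta_k(M_k^+)=1$. Moreover, $\psi_k^z(U)\ge u_k\,\theta_k(U)^{\gamma}$ for every $U\subseteq M_k^+$.*

*Proof:* For nonempty $U\subseteq M_k^+$, put $a=\sum_{i\in U}v_{ik}r_i/(\bar r_kV_k(S_k))$ and $b=V_k(U)/V_k(S_k)$. By the weighted inequality of arithmetic and geometric means,
$$
a=\gamma_k\theta_k(U)+(1-\gamma_k)b\ \ge\ \theta_k(U)^{\gamma_k}b^{1-\gamma_k}.
$$
Hence $\psi_k^z(U)=u_k\,a\,b^{\gamma_k-1}\ge u_k\theta_k(U)^{\gamma_k}$.

Direct substitution gives $\theta_k(S_k)=1$, so $\theta_k(M_k^+)\ge1$. Taking $U=M_k^+$ above and using the maximality of $u_k$ gives equality. Finally, $\theta_k(U)\in[0,1]$, so we may replace $\gamma_k$ by $\gamma$. ∎

**Theorem 6.2 (Adaptive Selection).** *A deterministic polynomial-time algorithm finds an assortment with revenue at least $\rho_{1+\gamma}Z^*$.*

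*Proof:* Let $q=1/(1+\gamma)$. For $k\in K^+$ and $i\in M_k^+$, call $\ell\in K^+\cap\mathsf{Nest}(i)$ the *blocker* of $(i,k)$ if $r_i<\tau_\ell$. There is at most one blocker, and it satisfies $\tau_\ell>\tau_k$.

We build a set $A$ by processing $K^+$ in decreasing order of $\tau_k$. On reaching $k$, let $\xi_{ik}$ indicate whether the blocker of $(i,k)$ is in $A$. If there is no blocker, set $\xi_{ik}=q$. Put
$$
\phi_k=\sum_{i\in M_k^+}\theta_k(i)(1-\xi_{ik})\in[0,1],
$$
and add $k$ to $A$ with probability $1-\gamma+\gamma\phi_k$. By induction, $\mathbb E\phi_k=1-q$ and $\mathbb P\{k\in A\}=1-\gamma q=q$.

Offer the set $S$ of products $i$ such that $r_i\ge0$ and $r_i\ge\tau_\ell$ for all $\ell\in A\cap\mathsf{Nest}(i)$. For $k\in A$, the set $S\cap M_k$ is contained in $M_k^+$ and includes every product of $M_k^+$ that has no blocker in $A$. Every other nest has $\psi_k^z(S)\ge0$. Therefore
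$$
\Pi(S)\ \overset{(i)}{\ge}\ \sum_{k\in K}\psi_k^z(S)\ \overset{(ii)}{\ge}\ \sum_{k\in A}u_k\phi_k^\gamma, \tag{6}
$$
where $(i)$ follows from (2) and $\sum_k\psi^z_k(S)\le z$, and $(ii)$ follows from Lemma 6.1. The right side has expectation $\sum_{k\in K^+}u_k\mathbb E\,g(\phi_k)$, where $g(\phi)=(1-\gamma+\gamma\phi)\phi^\gamma$.

**Claim:** *On $[0,1]$, the function $g$ lies above its tangent line $h$ at $\bar\phi=1-q$.*

Since $\bar\phi=\gamma q$, differentiation gives
$$
h(\phi)=\bar\phi^{\gamma}\big[(1+\gamma)\phi+q-\gamma\big],\qquad g''(\phi)=\gamma\phi^{\gamma-2}\big[\gamma(1+\gamma)\phi-(1-\gamma)^2\big].
$$
Thus $g$ is concave up to some point $\phi_0$ and convex afterward. Since $\gamma>1/2$, we have $\phi_0<\bar\phi$, so $g\ge h$ on $[\phi_0,1]$. The assumption $\gamma^2+\gamma\ge1$ gives $q\le\gamma$, and hence $h(0)\le0=g(0)$. Concavity of $g-h$ on $[0,\phi_0]$ proves the claim.

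It follows that $\mathbb E\,g(\phi_k)\ge h(\bar\phi)=q(1-q)^\gamma=\rho_{1+\gamma}$. By (6), $\mathbb E\,\Pi(S)\ge\rho_{1+\gamma}z\ge\rho_{1+\gamma}Z^*$.

To remove the randomness, track the quantity
$$
\sum_{k\text{ already in }A}u_k\phi_k^\gamma+\sum_{k\text{ unprocessed}}u_k\,h\big(\mathbb E[\phi_k\mid\text{decisions so far}]\big).
$$
The selection probabilities are affine in the earlier decisions, so a linear recursion computes these conditional expectations. The quantity starts at $\rho_{1+\gamma}z$ and ends at the right side of (6). Its expected change when we process $k$ is $u_k(g(\phi_k)-h(\phi_k))\ge0$. At each step, we can therefore make a decision that does not decrease it. ∎

This completes the proof of Theorem 3.6(b).

## 7. Conclusion

For every nest design, the approximation threshold of the generalized nested logit assortment problem equals the isolation number of the design. In the worst case, nothing improves on solving nested logit submodels, and a cardinality or knapsack constraint costs nothing more.

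Our hard instances use weights and revenues on many scales, so better ratios may be possible when these ranges are small. We also leave open some cases with a fixed dissimilarity parameter. In particular, with $d\ge3$ nests per product, our algorithm achieves $\rho_d$, while our hardness bound is $\rho_{1+\gamma(d-1)}$. Both are of order $1/d$ for fixed $\gamma$, but we have not determined the exact constant.

## Appendix A. Proof of Lemma 5.1

We use the following form of the hardness of Label Cover (Arora et al. 1998, Raz 1998; see Feige 1998 for regularity). An instance consists of a biregular bipartite graph $(U,W,E)$, finite alphabets $\Sigma$ and $\Sigma'$, and a map $\pi_e:\Sigma\to\Sigma'$ for each edge. A labeling $\sigma$ assigns elements of $\Sigma$ to $U$ and elements of $\Sigma'$ to $W$. It satisfies $e=(u,w)$ if $\pi_e(\sigma(u))=\sigma(w)$. For every $\delta>0$, there are fixed alphabets for which it is NP-hard to distinguish the Yes case, in which some labeling satisfies all edges, from the No case, in which every labeling satisfies at most a fraction $\delta$.

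Take $r=\lceil1/\eta\rceil$, $h=\lceil4/\eta^2\rceil$ and $\delta=\eta^2/(4r)$. Let
$$
X=U^h,\qquad Y=W\times[r]^{\Sigma'},
$$
and let the options be the elements of $\Sigma^h$. For $x=(u_1,\dots,u_h)$ and $j=(a_1,\dots,a_h)$, sample from $\mu_{xj}$ as follows. Choose a uniform $s\in[h]$ and a uniform edge $e=(u_s,w)$ at $u_s$. Then output $(w,y)$, where $y\in[r]^{\Sigma'}$ is uniform subject to $y_{\pi_e(a_s)}=1$. The construction has polynomial size.

**The Yes case.** Let $\sigma$ satisfy all edges. Take $Y_0=\{(w,y):y_{\sigma(w)}=1\}$ and $j(x)=(\sigma(u_1),\dots,\sigma(u_h))$. The set $Y_0$ has density $1/r\le\eta$ and supports every $\mu_{x,j(x)}$.

**The No case.** Fix $g:Y\to[0,1]$, and define
$$
G(u)=\max_{a\in\Sigma}\ \mathbb E_{e=(u,w)}\ \mathbb E_y\big[g(w,y)\mid y_{\pi_e(a)}=1\big]\in[0,1].
$$
The coordinates of an option can be optimized separately, so $\max_j\mu_{xj}(g)=\frac1h\sum_{s}G(u_s)$.

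Let $\sigma(u)$ attain the maximum in $G(u)$. For $w\in W$ and $b\in\Sigma'$, let $p_w(b)$ be the fraction of edges $e=(u,w)$ at $w$ with $\pi_e(\sigma(u))=b$. Labeling each $w$ by a most frequent $b$ shows that $\mathbb E_w\max_bp_w(b)\le\delta$. By biregularity,
$$
\mathbb E_uG(u)=\mathbb E_{w,y}\big[g(w,y)D_w(y)\big],\qquad\text{where }D_w(y)=r\sum_{b}p_w(b)\,\mathbf 1\{y_b=1\}.
$$
For fixed $w$, the variable $D_w(y)$ has mean one and variance $(r-1)\sum_bp_w(b)^2\le r\max_bp_w(b)$. The Cauchy–Schwarz inequality gives
$$
\mathbb E_uG(u)-\bar g\le\mathbb E_{w,y}|D_w(y)-1|\le\sqrt{r\delta}=\eta/2.
$$
For uniform $x$, the variables $G(u_1),\dots,G(u_h)$ are independent. Their average therefore differs from $\mathbb E_uG(u)$ by at most $h^{-1/2}\le\eta/2$ in expected absolute value. Adding the two bounds proves the lemma. ∎

## Appendix B. Proof of Lemma 5.3

### B.1. Part (a): Dyadic Layers

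Choose a rational distribution $\lambda$ over roles that is within $\epsilon/2$ of optimal in (3), and an integer $h\ge(2d/\epsilon)^2$. The layers are the pairs $(u,a)\in\{0,1\}^h\times\Theta$. Layer $(u,a)$ has type $a$. We order the layers lexicographically by $u$, breaking ties arbitrarily.

Draw a role $(a,B)\sim\lambda$. Independently, draw a uniform length in $\{0,\dots,h-1\}$ and a uniform binary string $\sigma$ of that length. Let $t=(u,a)$, where $u$ is a uniform extension of $\sigma0$. For each $b\in B$, put a layer $(u',b)$ in $\mathbf s$, where $u'$ is an independent uniform extension of $\sigma1$. All entries of $\mathbf s$ come after $t$. Let $\omega$ be the distribution of $t$, and let $\nu_t$ be the conditional distribution of $\mathbf s$ given $t$.

Fix $q\in[0,1]^L$. Let $\bar q^{\,a}_\sigma$ be the average of $q_{(u,a)}$ over all extensions $u$ of $\sigma$. Since $x^\gamma\le x+1-\gamma$ on $[0,1]$, the objective in (4) is at most
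$$
1-\gamma+\mathbb E\Big[\bar q^{\,a}_{\sigma0}\prod_{b\in B}\big(1-\bar q^{\,b}_{\sigma1}\big)\Big]. \tag{7}
$$
For each fixed type $a$, the averages along the prefixes of a uniform string form a martingale with values in $[0,1]$. Its squared increments have total expectation at most one. Also, $|\bar q^{\,a}_{\sigma0}-\bar q^{\,a}_\sigma|=|\bar q^{\,a}_{\sigma1}-\bar q^{\,a}_\sigma|$. Under our distribution of $\sigma$, this common value therefore has expectation at most $h^{-1/2}$.

The role is independent of $\sigma$. Hence replacing $\sigma0$ and $\sigma1$ by $\sigma$ changes (7) by at most $dh^{-1/2}\le\epsilon/2$. After this replacement, the expectation is $\mathbb E_\sigma\mathbb E_{(a,B)\sim\lambda}P_{a,B}(\bar q_\sigma)\le\rho(\mathcal D)+\epsilon/2$. This proves part (a).

### B.2. Parts (b) and (c): Geometric Windows

In both designs, each type $a$ has exactly one role $(a,B_a)$. Put $c=|\Theta|$ and $\Psi_a(y)=\prod_{b\in B_a}(1-y_b)$ for $y\in[0,1]^\Theta$.

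**Claim:** *Suppose that $\Phi$ is continuously differentiable on $[0,1]^\Theta$ and satisfies*
$$
\partial_a\Phi(y)\ge\Psi_a(y)^\gamma\ \text{ for all }a,\qquad y\cdot\nabla\Phi(y)\le\beta .
$$
*Then there is a scheme with $\mathrm{val}_\gamma\le\beta/c+\epsilon$.*

Take a rational $\delta\in(0,1)$ and an integer $R$. The layers are $(u,a)\in[R+1]\times\Theta$, ordered by $u$ with ties broken arbitrarily. Layer $(u,a)$ has type $a$. Its weight is $1/(cR)$ if $u\le R$ and zero otherwise.

Let $\chi_R$ be the point mass at $R+1$. For $u=R,\dots,1$, let $\chi_{u-1}$ put mass $\delta$ on $u$ and distribute the remaining mass according to $\chi_u$. Thus $\chi_u$ is supported above $u$. Under $\nu_{(u,a)}$, each $b\in B_a$ contributes a layer $(u',b)$, with the positions $u'\sim\chi_u$ drawn independently.

Fix $q$, and write $q_u=(q_{(u,a)})_{a\in\Theta}$ and $y_u=\mathbb E_{u'\sim\chi_u}q_{u'}$. Then $y_{u-1}-y_u=\delta(q_u-y_u)$. The objective in (4) equals $\frac1{cR}\sum_{u=1}^R\sum_aq_{(u,a)}\Psi_a(y_u)^\gamma$, and
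$$
\sum_aq_{(u,a)}\Psi_a(y_u)^\gamma\le q_u\cdot\nabla\Phi(y_u)\le\beta+\frac{(y_{u-1}-y_u)\cdot\nabla\Phi(y_u)}{\delta}\le\beta+\frac{\Phi(y_{u-1})-\Phi(y_u)}{\delta}+\frac\epsilon2 .
$$
The last inequality holds for sufficiently small $\delta$, independently of $q$ and $R$. Indeed, $\nabla\Phi$ is uniformly continuous and $\|y_{u-1}-y_u\|_\infty\le\delta$. The sum over $u$ telescopes, giving
$$
\mathrm{val}_\gamma\le\frac\beta c+\frac\epsilon2+\frac{2\|\Phi\|_\infty}{\delta R}.
$$
Taking $R$ large proves the claim.

For part (b), we have $c=1$. Take $\Phi(y)=\int_0^y(1-x)^{\gamma(d-1)}dx$. The claim applies with $\beta=\max_yy(1-y)^{\gamma(d-1)}=\rho_{1+\gamma(d-1)}$.

For part (c), we have $c=d$. Take the polynomial
$$
\Phi(y)=\int_0^1\frac{1-\prod_{a}(1-xy_a)}{x}\,dx .
$$
Its partial derivatives satisfy
$$
\partial_a\Phi(y)=\int_0^1\prod_{b\ne a}(1-xy_b)\,dx\ \overset{(i)}{\ge}\ \int_0^1\Psi_a(y)^x\,dx\ \overset{(ii)}{\ge}\ \Psi_a(y)^{1/2}\ \overset{(iii)}{\ge}\ \Psi_a(y)^\gamma .
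$$
Here $(i)$ uses $1-xy_b\ge(1-y_b)^x$, $(ii)$ is Jensen's inequality, and $(iii)$ uses $\gamma\ge1/2$. Finally,
$$
y\cdot\nabla\Phi(y)=-\int_0^1\frac{d}{dx}\prod_a(1-xy_a)\,dx=1-\prod_a(1-y_a)\le1 .
$$
The claim applies with $\beta=1$, which proves part (c). ∎
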